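\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\wt}{\widetilde}
\newcommand{\1}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\begin{document}
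\title{Global solvability without monotonicity for forward-backward SDEs with random coefficients driven by sub-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness, over any time duration and without monotonicity, for multidimensional fully coupled forward-backward stochastic differential equations (FBSDEs) driven by a Brownian motion run on an independent clock. The coefficients are Lipschitz, bounded in the forward variable, and random. They may depend on the clock and on a common noise, provided that the remaining noise is non-degenerate. The clock may be the inverse of any strictly increasing subordinator, with or without drift. The only smallness condition compares the coupling in the $dt$-drift with the length of the traps. For Brownian motion it always holds, and the result extends the theorems of Ma--Protter--Yong and Delarue to random coefficients. For every other inverse subordinator it cannot be dropped.
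\end{abstract}

\section{Introduction}\label{S1}

Fully coupled FBSDEs describe the Hamiltonian systems of stochastic control, as well as markets in which the value of a claim affects the dynamics of the underlying asset. The basic question about them is when they can be solved over a prescribed time interval. Lipschitz continuity of the coefficients is not enough \cite{An}.

Sub-diffusions model motion that is interrupted by trapping. The standard example is a Brownian motion time-changed by an inverse subordinator \cite{MS}. Zhang and Chen \cite{ZC1,ZC2} began the study of backward and forward-backward equations driven by such processes, with a view to control and to hedging in inactive markets; see also \cite{HSZ,ZC3}. Their theorem on fully coupled systems \cite{ZC2} requires strongly monotone coefficients and a subordinator with positive drift. The first assumption is a strong structural restriction. The second excludes the stable subordinators, which give the usual models of anomalous diffusion. This paper shows that non-degenerate noise can replace both.

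For Brownian noise there are two classical ways to reach arbitrary durations. The method of continuation \cite{HP,PW} allows random coefficients but needs monotonicity. The four step scheme of Ma, Protter and Yong \cite{MPY}, extended to Lipschitz data by Delarue \cite{De1,De2}, replaces monotonicity by non-degeneracy but needs deterministic coefficients. It rests on a gradient estimate for a quasilinear parabolic system; see \cite{Ja} for a recent extension. With random coefficients this system becomes a quasilinear backward stochastic PDE \cite{MYZ}. The Schauder estimates for linear equations of that type \cite{LTY} require a regularity of the coefficients which is not known in advance, since here the coefficients contain the solution. Ma, Wu, Zhang and Zhang \cite{MWZZ} describe the interplay of duration, regularity and non-degeneracy in the non-Markovian case as a longstanding problem. Their results concern scalar equations. Like the multidimensional results in \cite{Zh,HRT}, they rely on structural conditions on the coefficients and not on the noise. FBSDEs in a random environment are studied in \cite[Chapter 1]{CD}, where continuation to large times is reduced to a Lipschitz bound on the decoupling field. To our knowledge, that bound has not been obtained from non-degeneracy for general systems with random coefficients, even when the noise is Brownian.

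Let $S$ be a strictly increasing subordinator and $L_t:=\inf\{r>0:S_r>t\}$. The process $L$ is continuous, and each jump of $S$ produces an interval on which $L$ is constant. We call such an interval a trap. More generally, let $A$ be a continuous non-decreasing clock, and let $M=(M^1,M^0)$ be a Brownian motion run on this clock. We consider
\begin{equation}\label{FB}
\left\{\begin{aligned}
dX_t&=b(t,X_t,Y_t)\,dt+\delta(t,X_t,Y_t,Z_t)\,dA_t+\sigma(t,X_t,Y_t)\,dM_t,\\
-dY_t&=g(t,X_t,Y_t)\,dt+h(t,X_t,Y_t,Z_t)\,dA_t-Z_t\,dM_t-dN_t,\\
X_0&=x_0,\qquad Y_T=\phi(X_T),
\end{aligned}\right.
\end{equation}
where $X$ is $\R^d$-valued, $Y$ is $\R^n$-valued and $N$ is a martingale orthogonal to $M$. The coefficients are adapted to an \emph{environment}. It contains $A$, the \emph{common noise} $M^0$, and any other randomness independent of the Brownian motion behind the \emph{private noise} $M^1$. We write $\sigma=(\sigma^1,\sigma^0)$ and $Z=(Z^1,Z^0)$ accordingly, and assume that $\sigma^1$ is non-degenerate.

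Let $\beta$ be the Lipschitz constant of $b$ in $y$. Let $\rho(r)$ be the largest conditional mean time that the clock needs to advance by $r$. Theorem \ref{T:main} states that \eqref{FB} has a unique solution, and a Lipschitz decoupling field, as soon as
\[
\beta\rho(r)\le\eps_0\sqrt r\quad\text{for some } r\in(0,1].
\]
Here $\eps_0>0$ depends only on the bounds for the data. There are three main consequences.
\begin{enumerate}
\item[(1)] For Brownian noise the condition always holds. The Lipschitz case of Delarue's theorem therefore extends to random coefficients in all dimensions. Both $\sigma^1$ and $\sigma^0$ may depend on $y$, and the drift may depend on both $Z^1$ and $Z^0$. In particular, an arbitrarily small independent noise in the forward equation makes any such system well posed.
\item[(2)] For every sub-diffusion, including the driftless ones, the coupling through $\delta,\sigma,g,h$ and $\phi$ may be arbitrarily strong when $b$ does not depend on $y$. A dependence of $b$ on $y$ is allowed when it is weak or when the traps are short.
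\item[(3)] For every subordinator that jumps, some equation \eqref{FB} with deterministic coefficients and $\sigma=1$ has two solutions (Theorem \ref{T:ex}). So among these clocks, non-degeneracy alone guarantees well-posedness exactly in the Brownian case.
\end{enumerate}
The theorem does not cover a $\sigma$ that depends on $z$, nor unbounded terminal data. Thus it does not contain the monotone results.

The proof uses no regularity theory for PDEs. We first show that the gradient of the decoupling field is controlled by the private energy $\E\int|Z^1|^2dA$ over a short window. Next, the total energy controls the Fisher information of the conditional law of $X$ given the environment. Finally, at some scale the total energy is small. At that scale $Y$ is nearly a function of the environment alone, and this forces the private energy at all smaller scales to be small.

Several ingredients are borrowed. The continuation through a decoupling field is that of \cite{De1,MWZZ,CD}. The first step uses Bismut's shift of the Brownian path \cite{Bi}. The second combines entropy dissipation \cite{Na,BRS} with a commutator estimate in the spirit of \cite{DL}. Arguments based on a scale of small energy are familiar from the regularity theory of parabolic systems \cite{St}.

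We write $^*$ for the transpose and suppress $\omega$ in the coefficients. Section \ref{S2} introduces the clocks and the filtrations. Section \ref{S3} states and proves the main theorem. Section \ref{S4} gives the examples of non-uniqueness.

\section{Preliminaries on sub-diffusions and their clocks}\label{S2}

Fix $T>0$. The environment is a probability space $(\Omega^0,\cH_T,\PP^0)$ with a filtration $\cH=\{\cH_t\}_{t\le T}$ satisfying the usual conditions. It carries a continuous non-decreasing adapted process $A$ with $A_0=0$, and a continuous $\R^{m_0}$-valued martingale $M^0$ with bracket $A\,I$. We allow $m_0=0$.

Let $B$ be the coordinate process on the $m_1$-dimensional Wiener space, and let $(\Omega,\PP)$ be the product of the two spaces. Put $M^1_t:=B_{A_t}$, and let $\cF_t$ be the usual augmentation of $\cH_t\vee\sigma(M^1_s:s\le t)$. Martingales and stopping times refer to $\cF$ unless we say otherwise. We write
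\[
\E_\tau\xi:=\E[\xi\,|\,\cF_\tau],\qquad \|\xi\|_\tau:=(\E_\tau|\xi|^2)^{1/2},\qquad \E^1\xi:=\E[\xi\,|\,\cH_T].
\]
Thus $\E^1$ is integration over the Wiener coordinate.

Given $\cH_T$, the process $M^1$ is Gaussian with independent increments, and its conditional law on $[0,t]$ is $\cH_t$-measurable. Hence $\cH$-martingales are $\cF$-martingales, $\E^1$ maps $\cF_t$-measurable variables to $\cH_t$-measurable ones, and $M=(M^1,M^0)$ is a martingale with bracket $A\,I$. For progressive $f$ with $\E\int|f|^2dA<\infty$,
\begin{equation}\label{e:fub}
\E^1\int f\,dM^1=0,\qquad \E^1\int f\,dM^0=\int(\E^1f)\,dM^0 .
\end{equation}
Both identities are immediate for elementary $f$ and extend by the It\^o isometry.

We measure the clock by two non-decreasing functions:
\begin{align*}
\chi(s)&:=\sup_{t\le T}\big\|\E[A_{(t+s)\wedge T}-A_t\,|\,\cH_t]\big\|_\infty,\\
\rho(r)&:=\sup_{t\le T}\big\|\E\big[T\wedge\inf\{s\ge t:A_s-A_t\ge r\}-t\,\big|\,\cH_t\big]\big\|_\infty .
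\end{align*}
\emph{Throughout the paper we assume that $\chi(s)\to0$ as $s\to0$.} Approximating from above by discrete stopping times shows that the same bounds hold with $(t,\cH_t)$ replaced by $(\tau,\cF_\tau)$, for any stopping time $\tau$. In particular $\rho(ir)\le i\rho(r)$ for integers $i\ge1$.

\begin{lemma}\label{L:sub}
Let $S$ be a strictly increasing subordinator with drift $\kappa\ge0$ and L\'evy measure $\nu$, started at $S_0=a\ge0$. Let $L$ be its inverse, let $\mathcal R_t:=S_{L_t}-t$ be the overshoot, and let $B^0$ be an independent Brownian motion. Take $A=L$ and $M^0=B^0_L$. Let $\cH$ be the usual augmentation of the filtration generated by $(L,M^0)$, or of that generated by $(L,M^0,\mathcal R)$. Then the assumptions above hold. If $a\le\lambda$ and $\nu((\lambda,\infty))=0$, then
\[
\rho(r)\le\lambda+\mu_Tr,\qquad\text{where }\ \mu_T:=\kappa+\int(x\wedge T)\,\nu(dx).
\]
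\end{lemma}

\begin{proof}
Let $\cG$ be the augmented filtration of $(S,B^0)$. Each $L_t$ is an integrable $\cG$-stopping time and $\cH_t\subset\cG_{L_t}$. So $M^0$ is an $\cH$-martingale with bracket $L\,I$.

The subordinator $S'_r:=S_{L_t+r}-S_{L_t}$ is independent of $\cG_{L_t}$. Let $L'$ be its inverse. Since $S_{L_t}\ge t$, we have $L_{t+s}-L_t\le L'_s$. Hence $\chi(s)\le\E L'_s\to0$.

By time $t+\mathcal R_t+S'_r$ the clock has advanced by $r$. Finally, $\mathcal R_t\le\lambda$, and $\E[S'_r\wedge T]\le\mu_Tr$ by subadditivity of $x\wedge T$.
\end{proof}

The number $a$ is the initial waiting time used in \cite{ZC2}.

\begin{remark}\label{R:N}
The martingale $N$ does not appear in \cite{ZC2}, but it is needed in these filtrations. Indeed, take $m_0=0$. The variable $L_T$ is $\cF_T$-measurable, and by \eqref{e:fub} it is orthogonal to every integral against $B_L$. In \cite{ZC3} a representation without $N$ is obtained by including the whole path of $L$ in the initial $\sigma$-field. For $\kappa>0$ that choice also fits our setting, with $\chi(s)\le s/\kappa$.
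\end{remark}

The next lemma is a form of the energy inequalities for BMO martingales; compare \cite{DT}.

\begin{lemma}\label{L:kato}
Let $\tau\le\tau'$ be stopping times and let $V$ be continuous, adapted and non-decreasing. Suppose that $\E_\vs[V_{\tau'}-V_\vs]\le v$ for all stopping times $\vs\in[\tau,\tau']$. Then, for $f$ c\`adl\`ag and adapted in the first inequality and progressive in the second,
\[
\E_\tau\int_\tau^{\tau'}|f|^2dV\le v\,\E_\tau\sup_{[\tau,\tau']}|f|^2,\qquad
\Big\|\int_\tau^{\tau'}|f|\,dV\Big\|_\tau^2\le16v\,\E_\tau\int_\tau^{\tau'}|f|^2dV .
\]
\end{lemma}

\begin{proof}
Let $F$ be the running maximum of $|f|^2$, with $F_{\tau-}=0$. Then $\int F\,dV=\int_{[\tau,\tau']}(V_{\tau'}-V_t)\,dF_t$, and optional projection gives the first inequality.

For the second we may assume, by stopping, that $\xi:=\int|f|\,dV$ is bounded. Put $m_t:=\E_t\xi$. The first inequality and Doob's inequality give
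\[
\E_\tau\xi^2\le2\,\E_\tau\int|f_t|\,m_t\,dV_t\le4\sqrt v\,\Big(\E_\tau\int|f|^2dV\Big)^{1/2}\|\xi\|_\tau .\qedhere
\]
\end{proof}

\section{Existence and uniqueness without monotonicity}\label{S3}

\begin{hypothesis}\label{H}
There is a constant $K\ge1$ such that the following hold for all $\omega,t,x,y$.
\begin{enumerate}
\item[\rm(i)] For fixed $(x,y,z)$, the coefficients $b,\delta,\sigma,g,h$ are $\cH$-progressively measurable and $\phi$ is $\cH_T$-measurable. All six are $K$-Lipschitz in each of the variables $x,y,z$. We denote by $\beta\in[0,K]$ a Lipschitz constant of $b$ in $y$.
\item[\rm(ii)] $|b(t,0,0)|$, $|\delta(t,x,0,0)|$, $|\sigma(t,x,0)|$, $|g(t,x,0)|$, $|h(t,x,0,0)|$ and $|\phi(x)|$ are at most $K$.
\item[\rm(iii)] $\sigma^1(\sigma^1)^*(t,x,y)\ge K^{-1}I$.
\end{enumerate}
\end{hypothesis}

\begin{definition}
Let $\tau\le T$ be a stopping time and $\xi\in L^2(\cF_\tau)$. A \emph{solution from $(\tau,\xi)$} is a quadruple $\Theta=(X,Y,Z,N)$ that satisfies \eqref{FB} on $[\tau,T]$ with $X_\tau=\xi$ and has the following properties. The process $X$ is continuous and adapted, $Y$ is c\`adl\`ag and adapted, $Z$ is predictable, and $N$ is a c\`adl\`ag martingale with $N_\tau=0$ and $[N,M]=0$. Moreover
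\[
\tn{\Theta}_\tau^2:=\E_\tau\Big[\sup_{[\tau,T]}\big(|X|^2+|Y|^2\big)+\int_\tau^T|Z|^2dA+|N_T|^2\Big]
\]
is integrable. Two solutions are identified if this norm of their difference vanishes.
\end{definition}

\begin{theorem}\label{T:main}
There are constants $\eps_0,C_0>0$, depending only on the dimensions, $K$, $T$ and $\chi$, with the following property. Suppose that Hypothesis \ref{H} holds and that
\begin{equation}\label{e:cond}
\beta\rho(r)\le\eps_0\sqrt r\quad\text{for some } r\in(0,1].
\end{equation}
Then \eqref{FB} has a unique solution $\Theta^{x_0}$ for every $x_0\in\R^d$. There are $\cH_t$-measurable random functions $U(t,\cdot)$ such that, for each $t$, almost surely,
\[
Y_t=U(t,X_t),\qquad|U(t,x)|\le C_0,\qquad|U(t,x)-U(t,x')|\le C_0r^{-1/2}|x-x'|.
\]
Moreover $\tn{\Theta^{x_0}-\Theta^{x_0'}}_0\le C|x_0-x_0'|$, where $C$ depends in addition on $r$.
\end{theorem}

\begin{corollary}\label{C:main}
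Under Hypothesis \ref{H}, the conclusions of Theorem \ref{T:main} hold for every $T>0$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $A_t=t/\kappa$ for some $\kappa>0$, so that the noise is Brownian.
\item[\rm(b)] $A$ is any clock from Lemma \ref{L:sub}, and either $b$ does not depend on $y$ or, more generally, $\beta T\le\eps_0$.
\item[\rm(c)] $A$ is a clock from Lemma \ref{L:sub} whose traps have length at most $\lambda\in(0,1]$, and $\beta(1+\mu_T)\sqrt\lambda\le\eps_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) we have $\rho(r)\le\kappa r$, and we take $r$ small. In (b) we have $\rho\le T$, and we take $r=1$. In (c) we take $r=\lambda$.
\end{proof}

In (c), the constant $\eps_0$ can be chosen uniformly over all subordinators with a given drift $\kappa>0$, because then $\chi(s)\le s/\kappa$.

We prove Theorem \ref{T:main} by combining a short-time result, Lemma \ref{L:loc}, with a gradient estimate, Proposition \ref{P:grad}.

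\subsection{Short time intervals}

Call \eqref{FB} \emph{regular on $[t_0,T]$} if the following three properties hold.
\begin{enumerate}
\item[(R1)] There is a unique solution $\Theta^{\tau,\xi}$ from every $(\tau,\xi)$ with $\tau\ge t_0$.
\item[(R2)] There is a constant $C$ such that $\tn{\Theta^{\tau,\xi}-\Theta^{\tau,\xi'}}_\tau\le C|\xi-\xi'|$.
\item[(R3)] $U(t,x):=Y^{t,x}_t$ is $\cH_t$-measurable for $t\in[t_0,T]$ and $x\in\R^d$.
\end{enumerate}
In this case we take a version of $U(t,\cdot)$ that is Lipschitz in $x$. Approximating $\xi$ by simple random variables gives $Y^{t,\xi}_t=U(t,\xi)$. By uniqueness, every solution from $(\tau,\xi)$ satisfies $Y_t=U(t,X_t)$ a.s.\ on $\{\tau\le t\}$, for $t\ge t_0$.

\begin{lemma}\label{L:loc}
Assume Hypothesis \ref{H}.
\begin{enumerate}
\item[\rm(i)] There is $K_1\ge1$, depending only on the dimensions, $K$, $T$ and $\chi$, such that every solution from $(\tau,\xi)$ satisfies, for all stopping times $\vs\in[\tau,T]$,
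\begin{equation}\label{e:energy}
|Y_\vs|\le K_1,\qquad \E_\vs\Big[\int_\vs^T|Z|^2dA+|N_T-N_\vs|^2\Big]\le K_1^2 .
\end{equation}
\item[\rm(ii)] For each $\Lambda\ge1$ there is $s(\Lambda)>0$ with the following property. If \eqref{FB} is regular on $[t_1,T]$ and $U(t_1,\cdot)$ is $\Lambda$-Lipschitz, then \eqref{FB} is regular on $[t_0,T]$ for $t_0:=(t_1-s(\Lambda))^+$, and $U(t,\cdot)$ is $2\Lambda$-Lipschitz for $t\in[t_0,t_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
On intervals of length at most $s$, Lemma \ref{L:kato} applies to $V_t=t+A_t$ with $v:=s+\chi(s)$. This number tends to $0$ with $s$, and we assume $v\le1$.

(i) Let $\vs':=(\vs+s)\wedge T$, and let $w$ be the norm $\tn{\cdot}_\vs$ of $(0,Y,Z,N-N_\vs)$ on $[\vs,\vs']$. The backward equation, Doob's inequality and Lemma \ref{L:kato} give
\[
w\le C\|Y_{\vs'}\|_\vs+C\sqrt v\,(1+w).
\]
For small $s$ it follows that $w\le C(1+\|Y_{\vs'}\|_\vs)$. Iterate this at most $\lceil T/s\rceil$ times, starting from $|Y_T|\le K$.

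(ii) Let $t_1-s\le\tau\le t_1$. We first solve the system on $[\tau,t_1]$ with terminal function $U(t_1,\cdot)$, using norms restricted to this interval. Given $\Theta$, set
\[
\widehat X_t:=\xi+\int_\tau^t(b\,dt+\delta\,dA+\sigma\,dM),\qquad
\widehat Y_t:=\E_t\Big[U(t_1,\widehat X_{t_1})+\int_t^{t_1}(g\,dt+h\,dA)\Big],
\]
with the coefficients evaluated along $\Theta$. Let $\int\widehat Z\,dM+\widehat N$ be the Kunita--Watanabe decomposition of the martingale part of $\widehat Y$. For two inputs, whose differences we denote by $\Delta$, Lemma \ref{L:kato} gives
\[
\big\|\sup|\Delta\widehat X-\Delta\xi|\big\|_\tau\le C\sqrt v\,\tn{\Delta\Theta}_\tau,\qquad
\tn{\Delta\widehat\Theta}_\tau\le C\Lambda\big(|\Delta\xi|+\sqrt v\,\tn{\Delta\Theta}_\tau\big).
\]
If $\Lambda\sqrt v$ is small, the map is a contraction. Its fixed points satisfy $\tn{\Delta\Theta}_\tau\le C\Lambda|\Delta\xi|$, and
\[
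|\Delta Y_\tau|\le\Lambda\|\Delta X_{t_1}\|_\tau+C\sqrt v\,\tn{\Delta\Theta}_\tau\le\Lambda(1+C\Lambda\sqrt v)|\Delta\xi|\le2\Lambda|\Delta\xi| .
\]
Concatenation with the solution from $(t_1,X_{t_1})$ gives existence and (R2). Uniqueness holds because every solution has $Y_{t_1}=U(t_1,X_{t_1})$. For a general $\tau\ge t_0$, use this construction on $\{\tau<t_1\}$.

For deterministic $(t,x)$ we may run the iteration in the smaller augmented filtration generated by $\cH$ and the increments of $M^1$ after $t$. Given $\cH_t$, this filtration is independent of $(M^1_{t'})_{t'\le t}$, so its martingales on $[t,T]$ are $\cF$-martingales. We therefore obtain the same solution. By the Blumenthal zero-one law conditional on $\cH_T$, its $\sigma$-field at time $t$ is $\cH_t$ up to null sets. This proves (R3).
\end{proof}

\subsection{The gradient estimate}

\begin{proposition}\label{P:grad}
There is $\eps\in(0,1/2]$, depending only on the dimensions, $K$ and $K_1$, with the following property. Suppose that \eqref{FB} is regular on $[t_0,T]$, that $t_0<t_1\le T$, and that
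\[
t_1-t_0\le\eps,\qquad\Lambda\ge1/\eps,\qquad\beta\Lambda\rho(\Lambda^{-2})\le\eps .
\]
Suppose also that $U(t,\cdot)$ is $\Lambda$-Lipschitz for $t\in[t_0,t_1]$ and that $U(t_1,\cdot)$ is $\eps\Lambda$-Lipschitz. Then $U(t,\cdot)$ is $\Lambda/2$-Lipschitz for $t\in[t_0,t_1]$.
\end{proposition}

The proof takes three lemmas. Until its end we assume these hypotheses for some $\eps\le1/2$, to be chosen last. \emph{The constants $c$ and $C$ depend only on the dimensions, $K$ and $K_1$.} We begin with three reductions.

\medskip\noindent\emph{A progressive version of $U$.}
Let $\lceil t\rceil_i$ be the first point at or after $t$ of the $i$th dyadic partition of $[t_0,t_1]$. Put $u(t,x):=\lim_iU(\lceil t\rceil_i,x)$ if this limit exists for all rational $x$, and hence for all $x$. Otherwise put $u(t,\cdot):=0$. Then $u$ is $\cH$-progressive, bounded by $K_1$ and $\Lambda$-Lipschitz in $x$.

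Let $\vs$ be a stopping time in $[t_0,t_1]$. Along the solution from $(\vs,x)$, right-continuity shows that $U(\lceil\vs\rceil_i,x)\to Y^{\vs,x}_\vs$ a.s. The same argument shows that every solution started by time $\vs$ satisfies $Y_\vs=u(\vs,X_\vs)$ a.s. By a time change, $Y_t=u(t,X_t)$ also holds for $(dt+dA)$-a.e.\ $t$.

\medskip\noindent\emph{Scaling.}
Replace $(X,Z,A,M)$ by $(\Lambda X,Z/\Lambda,\Lambda^2A,\Lambda M)$, and keep the same letters. The coefficients $b,\delta,\sigma,g,h$ become $\Lambda b$, $\Lambda^{-1}\delta$, $\sigma$, $g$, $\Lambda^{-2}h$, evaluated at $(t,x/\Lambda,y,\Lambda z)$. The bounds \eqref{e:energy} and Hypothesis \ref{H}(iii) are unchanged. With $\gamma:=1+\beta\Lambda$, we now have the following.
\begin{itemize}
\item $u(t,\cdot)$ is $1$-Lipschitz, and $u(t_1,\cdot)$ is $\eps$-Lipschitz.
\item $b$ is $K$-Lipschitz in $x$ and $\gamma$-Lipschitz in $y$.
\item $\sigma$ is $K\eps$-Lipschitz in $x$ and $K$-Lipschitz in $y$.
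\item $\delta$, $g$ and $h$ are $K$-Lipschitz in each variable.
\item For $|y|\le K_1$, we have $|\sigma|+|g|\le C$, $|\delta|\le C(\eps+|z|)$ and $|h|\le C\eps(1+|z|)$.
\end{itemize}
For a stopping time $\tau\in[t_0,t_1]$ and $R>0$, set
\[
\tau^R:=t_1\wedge\inf\{t\ge\tau:A_t-A_\tau\ge R\}.
\]
Then $(\tau^R)^r=\tau^{R+r}$, and
\begin{equation}\label{e:tc}
\int_\tau^{\tau^R}f_t\,dA_t=\int_0^Rf_{\tau^v}\,\1_{\{v<A_{t_1}-A_\tau\}}\,dv .
\end{equation}
For $\vs\in[\tau,\tau^R]$, the hypotheses give $\gamma\,\E_\vs[\tau^R-\vs]\le\eps+\lceil R\rceil\eps\le3(R\vee1)\eps$. By Lemma \ref{L:kato}, for c\`adl\`ag adapted $f$,
\begin{equation}\label{e:dt}
\Big\|\int_\tau^{\tau^R}\gamma|f_t|\,dt\Big\|_\tau\le12(R\vee1)\,\eps\,\Big\|\sup_{[\tau,\tau^R]}|f|\Big\|_\tau .
\end{equation}
This is the only place where the hypothesis on $\rho$ enters.

\medskip\noindent\emph{Centering at $(\tau,x)$.}
Let $\tau$ be an $\cH$-stopping time and let $x\in\R^d$. Solve $\dot x_t=b(t,x_t,0)$ with $x_\tau=x$, and replace the space variable by its difference from $x_t$. Since $x_t$ is $\cH$-adapted, all the properties above persist on $[\tau,t_1]$. The solution now starts at $0$, and its drift satisfies $|b|\le K|X|+C\gamma$. Gronwall's lemma on each path, together with \eqref{e:energy} and \eqref{e:dt}, gives
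\begin{equation}\label{e:mom}
\Big\|\sup_{[\tau,\tau^R]}|X|\Big\|_\tau\le C\big((R\vee1)\eps+\sqrt R\big)\le C\sqrt R\qquad\text{if }\eps\le R\wedge R^{-1}.
\end{equation}

The first lemma bounds the increments of $u$ by the private energy.

\begin{lemma}\label{L:A}
There is $r_0\in(0,1]$, depending only on the dimensions, $K$ and $K_1$, such that the following holds whenever $\eps\le r\le r_0$. For every $\cH$-stopping time $\tau\in[t_0,t_1]$, every $\xi\in L^2(\cF_\tau)$ and every $\eta\in\R^d$, the solution from $(\tau,\xi)$ satisfies
\begin{equation}\label{e:A}
|u(\tau,\xi+\eta)-u(\tau,\xi)|^2\le C|\eta|^2\Big(\frac1r\,\E_\tau\int_\tau^{\tau^r}|Z^1|^2dA+r+|\eta|\,r^{-3/2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|\eta|^2\le r$, since otherwise \eqref{e:A} follows from the Lipschitz bound on $u$. By (R2) and approximation by simple variables, we may assume that $\xi=x$ is deterministic. Center at $(\tau,x)$. In this proof, integrals and suprema are taken over $[\tau,\tau^r]$.

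\emph{Step 1: shifting the private noise.} Put
\[
\Sigma_t:=\sigma^1(t,0,u(t,0)),\qquad\theta_t:=r^{-1}\Sigma_t^*(\Sigma_t\Sigma_t^*)^{-1}\eta\,\1_{(\tau,\tau^r]}(t).
\]
Then $\theta$ is $\cH$-progressive and $|\theta|\le C|\eta|/r$. On the window, $\Sigma\theta=\eta/r$.

Let $\cT:\Omega\to\Omega$ fix the environment and add to the Brownian path the function $v\mapsto\int\theta_t\1_{\{A_t\le v\}}dA_t$. Then $M^1\circ\cT=M^1+\int_\tau^{\cdot}\theta\,dA$. The map $\cT$ is invertible and preserves the filtration. It fixes all variables that are $\cH_T$-measurable or $\cF_\tau$-measurable. The Cameron--Martin formula, applied for a fixed environment, gives
\[
\E_\tau[f\circ\cT]=\E_\tau[f\mathcal E],\qquad\mathcal E:=\exp\Big(\int\theta\cdot dM^1-\frac12\int|\theta|^2dA\Big),\qquad\|\mathcal E-1\|_\tau\le C|\eta|/\sqrt r .
\]

Let $\Theta$ be the solution from $(\tau,0)$, and let $\wt\Theta:=\Theta\circ\cT$. Lemma \ref{L:kato}, applied with $V=\int|Z|^2dA$, gives $\|\int|Z|^2dA\|_\tau\le4K_1^2$. Hence $\E_\tau\int|\wt Z|^2dA\le C$, and
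\begin{equation}\label{e:e}
\mathsf e:=\frac1r\,\E_\tau\int|\wt Z^1|^2dA\le\frac1r\,\E_\tau\int|Z^1|^2dA+C|\eta|\,r^{-3/2}.
\end{equation}

Let $\mathbb Q$ be the equivalent measure that $\cT$ maps to $\PP$. Its density is the stochastic exponential of $-\int\theta\cdot dM^1$. Under $\mathbb Q$, the process $\wt\Theta$ solves the system driven by $M\circ\cT$. That is,
\begin{align*}
d\wt X&=\wt b\,dt+(\wt\delta+\wt\sigma^1\theta)\,dA+\wt\sigma\,dM,\\
-d\wt Y&=\wt g\,dt+(\wt h-\wt Z^1\theta)\,dA-\wt Z\,dM-d\wt N,
\end{align*}
where the tilde on a coefficient means evaluation along $\wt\Theta$. Since $[\wt N,M]=0$, Girsanov's theorem shows that $\wt N$ is also a local martingale under $\PP$. The second equation then shows that it is a square-integrable martingale on the window. We still have $\wt Y=u(\cdot,\wt X)$. The extra drift of $\wt X$ has total variation at most $C|\eta|$, so the proof of \eqref{e:mom} gives $\|\sup|\wt X|\|_\tau\le C\sqrt r$.

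\emph{Step 2: comparison with the solution from $\eta$.} Let $\Delta\Theta:=\Theta^{\tau,\eta}-\wt\Theta$. Then $|\Delta Y|\le|\Delta X|$ and $\Delta Y_\tau=u(\tau,\eta)-u(\tau,0)$. Put
\[
\Xi_t:=\Delta X_t-\Big(1-\frac{A_t-A_\tau}r\Big)\eta,\qquad
\mathsf x:=\big\|\sup|\Delta X|\big\|_\tau,\qquad\mathsf z^2:=\E_\tau\int|\Delta Z|^2dA .
\]
We have $\Xi_\tau=0$ and
\[
d\Xi=\Delta b\,dt+\Delta\delta\,dA+\Delta\sigma\,dM+(\Sigma-\wt\sigma^1)\theta\,dA .
\]
Since $|\Sigma-\wt\sigma^1|\le2K|\wt X|$, $|\Delta b|\le C\gamma|\Delta X|$ and $\eps\le r$, inequality \eqref{e:dt} gives
\begin{equation}\label{e:Xi}
\big\|\sup|\Xi|\big\|_\tau\le C\sqrt r\,(\mathsf x+\mathsf z+|\eta|).
\end{equation}
At time $\tau^r$, either $\Delta X=\Xi$, or $\tau^r=t_1$ and then $|\Delta Y|\le\eps|\Delta X|$. Therefore $\|\Delta Y_{\tau^r}\|_\tau\le\|\sup|\Xi|\|_\tau+\eps\mathsf x$. The backward equations give
\[
\Delta Y_\tau+\int\Delta Z\,dM+\Delta N_{\tau^r}=\Delta Y_{\tau^r}+\int\Delta g\,dt+\int\Delta h\,dA+\int\wt Z^1\theta\,dA .
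\]
The three terms on the left are orthogonal given $\cF_\tau$. Hence
\begin{equation}\label{e:Yz}
|\Delta Y_\tau|+\mathsf z\le C\big\|\sup|\Xi|\big\|_\tau+C\sqrt r\,(\mathsf x+\mathsf z)+C|\eta|\sqrt{\mathsf e}.
\end{equation}
Let $\mathsf w:=\|\sup|\Xi|\|_\tau+\mathsf z+|\Delta Y_\tau|$, which is finite. Since $\mathsf x\le|\eta|+\mathsf w$, inequalities \eqref{e:Xi} and \eqref{e:Yz} give
\[
\mathsf w\le C\sqrt r\,(\mathsf w+|\eta|)+C|\eta|\sqrt{\mathsf e}.
\]
For small $r_0$ we conclude that $\mathsf w\le C|\eta|(\sqrt r+\sqrt{\mathsf e})$. With \eqref{e:e}, this proves \eqref{e:A}.
\end{proof}

For the next two lemmas, fix an integer $J\ge4$ with $R:=2^J\ge1/r_0$, and assume that
\begin{equation}\label{e:small}
\eps\le R^{-4}.
\end{equation}
Fix a deterministic $\tau\in[t_0,t_1]$ and $x\in\R^d$. Center at $(\tau,x)$ and let $\Theta$ be the solution from $(\tau,0)$. Fix also an event $O\in\cH_\tau$ of positive probability. Until the end of Lemma \ref{L:C}, $\PP$ and $\E$ are conditioned on $O$, and $\|\cdot\|$ is the corresponding $L^2$ norm. This conditioning does not affect $\E^1$ or any of the estimates above.

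Let $k$ be the probability density on $\R^d$ proportional to $\exp(-\sqrt{1+|w|^2})$. It satisfies $|\nabla k|+|D^2k|\le Ck$. Write $k_\ell:=\ell^{-d}k(\cdot/\ell)$ and $\ell_0:=R^{-5/2}$. Abbreviate $k_{\ell_0}(y-X_t)$ by $\mathsf k$; derivatives of $\mathsf k$ are taken in $y$. Define
\begin{align*}
p_t(y)&:=\E^1\mathsf k,& I_t&:=\int\frac{|\nabla p_t|^2}{p_t}\,dy,\\
q_t(y)&:=\ell_0^{-2}\,\E^1\Big[\big(\eps^2|y-X_t|^2+|u(t,y)-u(t,X_t)|^2\big)\mathsf k\Big],& Q_t&:=\int q_t\,dy .
\end{align*}
Thus $p_t$ is a smoothed conditional density of $X_t$ given the environment, and $I_t$ is its Fisher information.

\begin{lemma}\label{L:B}
We have
\begin{equation}\label{e:B}
\E\int_\tau^{\tau^R}Q_t\,dA_t\le C,\qquad\E\int_\tau^{\tau^R}I_t\,dA_t\le CJ .
\end{equation}
Moreover, for all $\eta\in\R^d$,
\begin{equation}\label{e:trans}
\E^1|u(t,X_t+\eta)-u(t,X_t)|\le C\ell_0+C|\eta|\,(I_t+Q_t)^{1/2}.
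\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the bound on $Q$.} Apply Lemma \ref{L:A} at $(\tau^v,X_{\tau^v})$ with $r=1/R$, and integrate over $v\in[0,R]$. We have
\[
\int_0^R\frac1r\int_{\tau^v}^{\tau^{v+r}}|Z^1|^2dA\,dv\le\int_\tau^{t_1}|Z^1|^2dA .
\]
So \eqref{e:tc} and \eqref{e:energy} give
\[
\E\int_\tau^{\tau^R}|u(t,X_t+\eta)-u(t,X_t)|^2dA_t\le C|\eta|^2\big(1+R^{5/2}|\eta|\big).
\]
Take $\eta=\ell_0w$ and integrate against $k(w)\,dw$. Since $\eps^2R\le1$, the first bound in \eqref{e:B} follows.

\emph{Step 2: the entropy identity.} Below, $b$, $\delta$ and $\sigma$ are evaluated along the solution, so they do not depend on $y$. For each $y$, It\^o's formula and \eqref{e:fub} give
\[
dp=-\dv\E^1[\mathsf kb]\,dt+\dv\Big(\tfrac12\E^1[\sigma\sigma^*\nabla\mathsf k]-\E^1[\mathsf k\delta]\Big)dA-\E^1[(\sigma^0)^*\nabla\mathsf k]\cdot dM^0 .
\]
For $\iota\in(0,1]$ let $\Phi(s):=\int_0^s\log(v+\iota)\,dv$. Both $\Phi'$ and $\Phi''$ are bounded on the range of $p$. Apply It\^o's formula to $\Phi(p_t(y))$ and take expectations. The martingale term has a bounded integrand, so it drops out. Then integrate in $y$ and integrate by parts. Fubini's theorem and the integration by parts are justified because every integrand is bounded by a constant, depending on $\iota$ and $R$, times $\E^1[\mathsf k|b|]$ or $\E^1[\mathsf k(1+|\delta|)]$. We obtain
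\begin{equation}\label{e:ent}
\E\int\big(\Phi(p_{\tau^R})-\Phi(p_\tau)\big)dy=\E\int_\tau^{\tau^R}\!\!\int\frac{\nabla p\cdot\E^1[\mathsf kb]}{p+\iota}\,dy\,dt+\E\int_\tau^{\tau^R}\!\!\int\frac{W}{p+\iota}\,dy\,dA,
\end{equation}
where
\[
W:=\nabla p\cdot\E^1[\mathsf k\delta]-\tfrac12\nabla p\cdot\E^1[\sigma\sigma^*\nabla\mathsf k]+\tfrac12\big|\E^1[(\sigma^0)^*\nabla\mathsf k]\big|^2 .
\]

\emph{Step 3: dissipation.} The matrix $\bar\sigma:=\sigma(t,y,u(t,y))$ is $\cH_T$-measurable, so it can be taken out of $\E^1$. For $dA$-a.e.\ $t$,
\[
|\sigma-\bar\sigma|\le K\big(\eps|y-X_t|+|u(t,y)-u(t,X_t)|\big).
\]
Since $|\nabla\mathsf k|\le C\mathsf k/\ell_0$, the Cauchy--Schwarz inequality gives
\[
\big|\E^1[\sigma\sigma^*\nabla\mathsf k]-\bar\sigma\bar\sigma^*\nabla p\big|+\big|\E^1[(\sigma^0)^*\nabla\mathsf k]-(\bar\sigma^0)^*\nabla p\big|\le C\sqrt{pq}.
\]
It also gives $|\E^1[\mathsf k\delta]|^2\le p\,\E^1[\mathsf k|\delta|^2]$. In the leading terms of $W$ the common noise cancels:
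\[
-\tfrac12|\bar\sigma^*\nabla p|^2+\tfrac12|(\bar\sigma^0)^*\nabla p|^2=-\tfrac12|(\bar\sigma^1)^*\nabla p|^2\le-\frac{|\nabla p|^2}{2K}.
\]
By Young's inequality,
\[
W\le-\frac{|\nabla p|^2}{4K}+Cp\,\big(q+\E^1[\mathsf k|\delta|^2]\big).
\]
By Step 1 and \eqref{e:energy}, $\E\int_\tau^{\tau^R}(Q+|\delta|^2)\,dA\le C$.

Next, $|\nabla p|\le Cp/\ell_0$. So, by \eqref{e:dt}, \eqref{e:mom} and \eqref{e:small}, the $dt$-term in \eqref{e:ent} is at most
\[
C\ell_0^{-1}\,\E\int_\tau^{\tau^R}\gamma(1+|X|)\,dt\le C\ell_0^{-1}R^{3/2}\eps\le C .
\]
At the initial time, $\int\Phi(p_\tau)\,dy\le\log(1+\sup k_{\ell_0})\le CJ$. At the final time we use $\Phi(s)\ge s\log s-s$ and the non-negativity of the relative entropy with respect to a Gaussian density:
\[
\E\int\Phi(p_{\tau^R})\,dy\ge-1-\frac d2\log(\pi R)-\frac1R\,\E\int|y|^2p_{\tau^R}\,dy\ge-CJ .
\]
The last step uses \eqref{e:mom}. Inserting these bounds into \eqref{e:ent} and letting $\iota\downarrow0$ proves the second bound in \eqref{e:B}.

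\emph{Step 4: translations.} We omit $t$. Let $\mu(y):=\E^1[u(X)\mathsf k]$. Since $u$ is $1$-Lipschitz, $\|\mu-up\|_{L^1}\le C\ell_0$. Moreover
\[
\nabla\mu=u\nabla p+\E^1[(u(X)-u(y))\nabla\mathsf k].
\]
Hence $\|\nabla\mu\|_{L^1}+\|\nabla p\|_{L^1}\le C(I+Q)^{1/2}$. Up to an error $C\ell_0$, the left side of \eqref{e:trans} equals $\int|u(y+\eta)-u(y)|\,p(y)\,dy$. This integral is at most
\[
\|(up)(\cdot+\eta)-up\|_{L^1}+K_1\|p(\cdot+\eta)-p\|_{L^1}\le C\ell_0+|\eta|\big(\|\nabla\mu\|_{L^1}+K_1\|\nabla p\|_{L^1}\big).\qedhere
\]
\end{proof}

The third lemma shows that the private energy at unit scale is small.

\begin{lemma}\label{L:C}
$\displaystyle\E\int_\tau^{\tau^1}|Z^1|^2dA\le\frac C{\log J}$.
\end{lemma}

\begin{proof}
Let $\Gamma:=A_{t_1}-A_\tau$, $j_0:=\lfloor\sqrt J\rfloor\ge2$ and $\alpha:=J^{-1/4}$.

\emph{Step 1: a window of small energy.} For $0\le j\le J$ write $\tau_j:=\tau^{2^j}$. For $j\ge1$ put
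\[
F_j:=\E\int_{\tau_{j-1}}^{\tau_j}I\,dA,\qquad
G_j:=\E\Big[\int_{\tau_{j-1}}^{\tau_j}|Z|^2dA+|N_{\tau_j}-N_{\tau_{j-1}}|^2\Big]+\PP(2^{j-1}\le\Gamma<2^j).
\]
By \eqref{e:B} and \eqref{e:energy}, $\sum_jF_j\le CJ$ and $\sum_jG_j\le C$. Therefore
\[
\sum_{j=j_0}^J\Big(\frac{F_j}J+\frac{G_{j-j_0+1}+\dots+G_j}{j_0}\Big)\le C .
\]
This sum has at least $J/2$ terms, so one of them is at most $C/J$. For that index $j$, set $s:=2^j$, $s':=2^{j-j_0}\ge1$ and $\vs:=\tau^{s'}$. Then $s'\le C\alpha^2s$, $s'\le s/4$, and
\begin{equation}\label{e:win}
\E\int_{\tau^{s/2}}^{\tau^s}(I+Q)\,dA\le C,\qquad
\E\Big[\int_\vs^{\tau^s}|Z|^2dA+|N_{\tau^s}-N_\vs|^2\Big]+\PP(s'\le\Gamma<s)\le C\alpha^2 .
\end{equation}

\emph{Step 2: freezing $Y$.} By \eqref{e:energy}, \eqref{e:dt}, \eqref{e:mom} and \eqref{e:small},
\begin{equation}\label{e:low}
\Big\|\int_\tau^{\tau^R}(|b|+|g|)\,dt+\int_\tau^{\tau^R}|h|\,dA\Big\|\le CR^{3/2}\eps\le C\alpha .
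\end{equation}
The backward equation and \eqref{e:win} now give
\begin{equation}\label{e:Yfr}
\Big\|\sup_{[\vs,\tau^s]}|Y-Y_\vs|\Big\|\le C\alpha .
\end{equation}
For $t\ge\vs$, define $\bar X_t:=\int_\vs^t\sigma(t',0,Y_\vs)\,dM_{t'}$. We compare it with $X$, using \eqref{e:low} and the bounds
\[
\|X_\vs\|\le C\sqrt{s'},\qquad\Big\|\int_\vs^{\tau^s}|\delta|\,dA\Big\|\le C(\eps s+\alpha\sqrt s),
\]
\[
|\sigma(t,X_t,Y_t)-\sigma(t,0,Y_\vs)|\le K(\eps|X_t|+|Y_t-Y_\vs|).
\]
The result is
\begin{equation}\label{e:Xfr}
\Big\|\sup_{[\vs,\tau^s]}|X-\bar X|\Big\|\le C\alpha\sqrt s .
\end{equation}

\emph{Step 3: replacing $X$ by $\bar X$.} Let $\ell:=\sqrt{\alpha s}$ and $\bar u(t,\cdot):=u(t,\cdot)*k_\ell$. This function is $C/\ell$-Lipschitz. By \eqref{e:trans}, \eqref{e:win} and the Cauchy--Schwarz inequality,
\[
\frac2s\,\E\int_{\tau^{s/2}}^{\tau^s}|u(t,X_t)-\bar u(t,X_t)|\,dA_t\le C\ell_0+\frac{C\ell}{\sqrt s}\le C\sqrt\alpha .
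\]
Combining this with $Y_t=u(t,X_t)$, \eqref{e:Yfr} and \eqref{e:Xfr}, we get
\[
\frac2s\,\E\int_{\tau^{s/2}}^{\tau^s}|Y_\vs-\bar u(t,\bar X_t)|\,dA_t\le C\alpha+C\sqrt\alpha+\frac{C\alpha\sqrt s}\ell\le C\sqrt\alpha .
\]
By \eqref{e:tc}, there is a deterministic $v\in(s/2,s)$ such that $\vs':=\tau^v$ satisfies
\begin{equation}\label{e:key}
\E\big[|Y_\vs-\bar u(\vs',\bar X_{\vs'})|\,;\,\Gamma\ge s\big]\le C\sqrt\alpha .
\end{equation}

\emph{Step 4: $Y_\vs$ is nearly a function of the environment.} Define an $\cH_T$-measurable variable $\zeta$, bounded by $K_1$, as follows.
\begin{itemize}
\item On $\{\Gamma\ge s\}$, it is the average of $\bar u(\vs',\cdot)$ over the ball $\{|y|\le\sqrt s\}$.
\item On $\{s'\le\Gamma<s\}$, it is $0$.
\item On $\{\Gamma<s'\}$, it is $u(t_1,0)$.
\end{itemize}
Let $\cG:=\cH_T\vee\cF_\vs$. The times $\vs$ and $\vs'$ are $\cH$-stopping times. So, given $\cG$, the variable $\bar X_{\vs'}$ is Gaussian, with mean and covariance
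\[
m:=\int_\vs^{\vs'}\sigma^0(t,0,Y_\vs)\,dM^0_t,\qquad\int_\vs^{\vs'}\sigma^1(\sigma^1)^*(t,0,Y_\vs)\,dA_t .
\]
On $\{\Gamma\ge s\}$ we have $A_{\vs'}-A_\vs=v-s'\in[s/4,s]$, so the covariance lies between $csI$ and $CsI$. The conditional density on the ball is therefore at least $cs^{-d/2}e^{-C|m|^2/s}$. It follows that
\[
|Y_\vs-\zeta|\le Ce^{C|m|^2/s}\,\E\big[|Y_\vs-\bar u(\vs',\bar X_{\vs'})|\,\big|\,\cG\big]\qquad\text{on }\{\Gamma\ge s\}.
\]
Since $\E|m|^2\le Cs$, we have $e^{C|m|^2/s}\le J^{1/16}$ outside an event of probability at most $C/\log J$. Recall that $\sqrt\alpha=J^{-1/8}$. Then \eqref{e:key} gives
\[
\E\big[|Y_\vs-\zeta|\,;\,\Gamma\ge s\big]\le C/\log J .
\]
On $\{\Gamma<s'\}$ we have $\vs=t_1$, and so $|Y_\vs-\zeta|\le\eps|X_\vs|$. The remaining event has probability at most $C\alpha^2$. Since $|Y_\vs-\zeta|\le2K_1$, we conclude that
\begin{equation}\label{e:zeta}
\|Y_\vs-\zeta\|^2\le C/\log J .
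\end{equation}

\emph{Step 5: orthogonality.} Let $\Pi:=\int_\tau^\vs Z^1dM^1$. The backward equation reads
\[
Y_\vs+\int_\tau^\vs(g\,dt+h\,dA)=Y_\tau+\Pi+\int_\tau^\vs Z^0dM^0+N_\vs .
\]
The variable $\Pi$ is orthogonal to the other three terms on the right. By \eqref{e:fub} it is also orthogonal to $\zeta$. Hence
\[
\|\Pi\|^2=\E\Big[\Pi\cdot\Big(Y_\vs-\zeta+\int_\tau^\vs(g\,dt+h\,dA)\Big)\Big].
\]
By \eqref{e:low} and \eqref{e:zeta}, $\|\Pi\|^2\le C/\log J$. Since $\vs\ge\tau^1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:grad}]
The event $O\in\cH_\tau$ in Lemma \ref{L:C} was arbitrary. So the solution from any deterministic $(\tau,x)$ satisfies
\[
\E\Big[\int_\tau^{\tau^1}|Z^1|^2dA\,\Big|\,\cH_\tau\Big]\le\frac C{\log J}\quad\text{a.s.}
\]
For $\xi=x$, the left side of \eqref{e:A} is $\cH_\tau$-measurable. Conditioning \eqref{e:A} on $\cH_\tau$ therefore gives, for $\eps\le r\le r_0$,
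\[
|u(\tau,x+\eta)-u(\tau,x)|^2\le C|\eta|^2\Big(\frac1{r\log J}+r+|\eta|\,r^{-3/2}\Big).
\]
Almost surely this holds for all rational $x$ and $\eta$, and by continuity for all $x$ and $\eta$.

First choose $r\le r_0$ with $Cr\le1/12$. Then choose $J\ge4$ with $2^{-J}\le r$ and $C/(r\log J)\le1/12$. Finally put $\eps:=2^{-4J}$. Then
\[
|u(\tau,x+\eta)-u(\tau,x)|\le|\eta|/2\qquad\text{whenever }C|\eta|\le r^{3/2}/12 .
\]
Subdividing segments shows that $u(\tau,\cdot)$ is $1/2$-Lipschitz. In the original variables, this says that $U(\tau,\cdot)$ is $\Lambda/2$-Lipschitz.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

We return to the original variables. Take $\eps$ from Proposition \ref{P:grad}, and put
\[
i_*:=\lceil T/\eps\rceil,\qquad\eps_0:=\eps^{i_*+1}/K .
\]
Let $r$ be as in \eqref{e:cond}. For $0\le i\le i_*$, set $T_i:=(T-i\eps)^+$ and $\Lambda_i:=\eps^{-i}K/\sqrt r$. Since $\Lambda_i^{-2}\le r$,
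\[
\beta\Lambda_i\,\rho(\Lambda_i^{-2})\le\eps^{-i_*}K\beta\rho(r)/\sqrt r\le\eps .
\]

We show by induction that \eqref{FB} is regular on $[T_i,T]$ and that $U(t,\cdot)$ is $\Lambda_i$-Lipschitz there. For $i=0$ this is clear, because $U(T,\cdot)=\phi$. Assume it for $i-1$, and put $t_1:=T_{i-1}$ and $\Lambda:=\Lambda_i\ge1/\eps$. Then $U(t_1,\cdot)$ is $\eps\Lambda$-Lipschitz.

Suppose that \eqref{FB} is regular on $[t',T]$ for some $t'\in(T_i,t_1]$, and that $U$ is $\Lambda/2$-Lipschitz on $[t',t_1]$. This is true for $t'=t_1$. Lemma \ref{L:loc}(ii) extends regularity back to $t_0:=T_i\vee(t'-s(\Lambda/2))$, with Lipschitz constant $\Lambda$ on $[t_0,t_1]$. Proposition \ref{P:grad} brings this constant back down to $\Lambda/2$. The step $s(\Lambda/2)$ is fixed, so we reach $T_i$ after finitely many steps. This completes the induction.

For $i=i_*$ we obtain regularity on $[0,T]$, with Lipschitz constant $\eps^{-i_*}K/\sqrt r$. The bound on $|U|$ comes from \eqref{e:energy}. The stability estimate is (R2); its constant is obtained by chaining the finitely many applications of Lemma \ref{L:loc}(ii). \qed

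\section{Non-uniqueness}\label{S4}

We now show that neither \eqref{e:cond} nor the presence of private noise can be dropped. In this section $d=n=1$ and $\varphi(x):=\max(-1,\min(x,1))$. The first proof uses monotone iteration, as in \cite{AH}.

\begin{theorem}\label{T:ex}
Let $S$ be a strictly increasing subordinator with $S_0=0$ and $\nu\ne0$. Take $m_0=0$, $m_1=1$ and either filtration from Lemma \ref{L:sub}. For every $T>0$ there is $\ell\in(0,T)$ such that
\begin{equation}\label{e:ex}
dX_t=\frac4\ell\,\1_{[T-\ell,T]}(t)\,Y_t\,dt+dB_{L_t},\qquad dY_t=Z_t\,dB_{L_t}+dN_t,\qquad X_0=0,\quad Y_T=\varphi(X_T)
\end{equation}
has at least two solutions.
\end{theorem}

The coefficients of \eqref{e:ex} are deterministic and satisfy Hypothesis \ref{H}. Together with Corollary \ref{C:main}(a), this gives a dichotomy for inverse subordinators started at $0$: Hypothesis \ref{H} alone implies existence and uniqueness if and only if $\nu=0$.

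\begin{proof}
Let $E_\ell:=\{L_{T-\ell}=L_T\}$. As $\ell\downarrow0$, these events increase to an event $E_0\in\cH_{T-}$. Choose $\lambda\in(0,T)$ with $\nu((\lambda,\infty))>0$. Since $S$ has a positive drift or arbitrarily small jumps, its potential measure charges $(T-\lambda,T)$. By the compensation formula, $S$ jumps from below $T$ to above $T$ with positive probability. Thus $\PP(E_0)>0$.

By martingale convergence, $\PP(E_\ell\,|\,\cH_{T-\ell})\to\1_{E_0}$ in $L^1$. Hence we can fix $\ell$ such that, with $t_*:=T-\ell$, the event
\[
O:=\big\{\PP(E_\ell\,|\,\cH_{t_*})\ge3/4,\ |B_{L_{t_*}}|\le1\big\}\in\cF_{t_*}
\]
has positive probability. Since $\PP(E_\ell\,|\,\cF_{t_*})=\PP(E_\ell\,|\,\cH_{t_*})$, we also have $\PP(O\cap E_\ell)>0$.

Let $\vs:=\inf\{t>t_*:L_t>L_{t_*}\}$, so that $E_\ell=\{\vs\ge T\}$. No information arrives during a trap: for $t_*\le t<T$, the $\sigma$-fields $\cF_t$ and $\cF_{t_*}$ have the same trace on $\{\vs>t\}$. Therefore
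\begin{equation}\label{e:trap}
\PP(E_\ell\,|\,\cF_t)=\frac{\PP(E_\ell\,|\,\cF_{t_*})}{\PP(\vs>t\,|\,\cF_{t_*})}\ge\frac34\qquad\text{on }O\cap\{\vs>t\}.
\end{equation}

For progressive $Y$ with $|Y|\le1$, define
\[
\Psi(Y)_t:=\E_t\,\varphi\Big(B_{L_T}+\frac4\ell\int_{t_*}^TY_s\,ds\Big).
\]
The map $\Psi$ preserves the $dt\times d\PP$-a.e.\ order and is continuous along monotone sequences. By the Kunita--Watanabe decomposition, each fixed point of $\Psi$ gives a solution of \eqref{e:ex}.

Let $Y^0_t:=1/2$ on $O\cap\{t_*\le t<\vs\}$, and $Y^0_t:=-1$ elsewhere. On $O\cap E_\ell$, the argument of $\varphi$ in $\Psi(Y^0)$ equals $B_{L_{t_*}}+2\ge1$. By \eqref{e:trap}, $\Psi(Y^0)_t\ge\frac34-\frac14=\frac12$ on $O\cap\{t_*\le t<\vs\}$. Thus $\Psi(Y^0)\ge Y^0$, and the iterates of $Y^0$ increase to a fixed point. The corresponding solution has $X_T\ge1$ on $O\cap E_\ell$.

In the same way, the iterates of $-Y^0$ decrease to a fixed point whose solution has $X_T\le-1$ on $O\cap E_\ell$. The two solutions are different.
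\end{proof}

\begin{example}
Non-degeneracy of the whole matrix $\sigma$ is not enough, even for Brownian noise. Let $A_t=t$ and $T=1$, and consider
\[
dX_t=2Y_t\,dt+\sigma^1dM^1_t+dM^0_t,\qquad dY_t=Z_t\,dM_t+dN_t,\qquad X_0=0,\quad Y_1=\varphi(X_1-M^0_1).
\]
If $\sigma^1=0$, then $Y\equiv c$ and $X_t=2ct+M^0_t$ give a solution for each $c\in\{-1,0,1\}$. If $\sigma^1$ is any non-zero constant, the solution is unique by Corollary \ref{C:main}(a).
\end{example}

\end{document}
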